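\documentclass[11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Sphere recognition in bounded trisection genus\\ and bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
No algorithm decides whether a $d$-manifold is homeomorphic to the sphere, by a theorem of Novikov for $d\geqslant5$ and by recent work on two-relator presentations for $d=4$. We determine whether bounding the trisection genus or the treewidth of the input restores decidability. For trisections we find the exact threshold: the topological $4$-sphere can be recognised from diagrams of genus $g$ if and only if $g\leqslant5$. For triangulations, we show that in every dimension $d\geqslant4$ the problem is undecidable at treewidth $10d$. Both results rest on constructions that turn a group presentation into a closed manifold whose genus or width does not depend on the lengths of the relators.
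\end{abstract}

\section{Introduction}\label{sec:intro}

The homeomorphism problem for $4$-manifolds was shown to be undecidable by Markov in 1958~\cite{Markov}. Novikov later proved that for $d\geqslant5$ even the sphere $S^d$ cannot be recognised~\cite{VKF}. In dimension four, smaller unrecognisable manifolds were found by Gordon~\cite{Gordon}, Tancer~\cite{Tancer} and Kegel, Li and Ren~\cite{KLR}. A recent preprint~\cite{TwoRel} shows that triviality is undecidable for presentations with two generators and two relators, and deduces that $S^4$ cannot be recognised up to homeomorphism.

These theorems concern unrestricted input. In contrast, classification results and practical algorithms usually assume that some structural parameter is small. For smooth $4$-manifolds, the standard parameter is the genus of a \emph{trisection}, the analogue of a Heegaard splitting introduced by Gay and Kirby~\cite{GayKirby}. Trisections of genus at most two are classified~\cite{MeierZupan,MSZ}, and Meier has proposed a classification of the manifolds that occur in genus three~\cite{Meier}. This raises the question of whether the sphere can be recognised in each fixed genus and, if not, where recognition first fails. Our first result answers this question.

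\begin{theorem}\label{thm:genus}
Fix $g\geqslant0$. There is an algorithm that decides whether a trisection diagram of genus $g$ represents a manifold homeomorphic to $S^4$ if and only if $g\leqslant5$. The same holds for deciding whether the manifold is simply connected.
\end{theorem}

Two further statements come out of the proof:
\begin{enumerate}[(A)]
\item If $M$ is a connected sum of copies of $\pm\mathbb{CP}^2$, $S^2\times S^2$ and $\pm K3$, then $M$ can be recognised up to homeomorphism from diagrams of genus $g$ if and only if $g\leqslant b_2(M)+5$.
\item For diagrams of genus eight, it is undecidable whether the manifold is \emph{diffeomorphic} to $S^2\times S^2$, and it is undecidable whether the trisection has minimal genus.
\end{enumerate}

The undecidability in these results is inherited from~\cite{TwoRel}. Our contribution is the control of the genus: we convert any presentation with $m$ generators and $r$ relators, however long, into a diagram of genus $m+2r$.

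The closest earlier construction that we know of is due to Chu and Tillmann~\cite{ChuTillmann}. They observed that every trisection of $X$ has genus at least $\chi(X)-2+3\operatorname{rank}\pi_1(X)$, and showed that each finitely presented group is the fundamental group of some manifold for which equality holds. For Theorem~\ref{thm:genus} we need to attain this bound while keeping $\chi(X)=2$. In a related direction, Dunfield, Kegel, Li and Ren~\cite{DKLR} prove uncomputability results for invariants of $4$-manifolds that are defined using trisections.

\subsection{Width of triangulations}

For triangulations, the parameter that has received most attention is the \emph{treewidth} of the dual graph. Burton and Downey~\cite{BurtonDowney} showed that, in any fixed dimension, every property expressible in monadic second-order logic can be tested in linear time on triangulations of bounded treewidth. To our knowledge, it has not been determined whether sphere recognition, or the homeomorphism problem, becomes decidable under the same restriction. Our second result shows that neither does. It holds even for \emph{pathwidth}, which is at least as large as treewidth.

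\begin{theorem}\label{thm:width}
Let $d\geqslant4$. No algorithm decides whether a triangulation of a closed orientable PL $d$-manifold, of pathwidth at most $10d$, is homeomorphic to $S^d$. For $d\geqslant5$, the same holds for PL homeomorphism.
\end{theorem}

In particular, $S^4$ is unrecognisable among triangulations of treewidth at most $40$. The proof uses an algorithm that converts a presentation with $m$ generators into a triangulation of pathwidth at most $(4m+2)d$. In outline, it works as follows:
\begin{enumerate}
\item Layer $d$-simplices onto a fixed $(d-1)$-dimensional handlebody of genus $m$. For each relator, leave two identical strips of facets exposed on the boundary, one of which traces out the relator.
\item Fold each strip onto its partner. This attaches a $2$-handle for each relator.
\item Double the resulting manifold along its boundary.
\end{enumerate}

Layering and folding are established techniques in dimension three, where layered triangulations were developed by Jaco and Rubinstein~\cite{JacoRubinstein}. Bounding width by listing simplices in the order in which they are layered is due to Husz\'ar and Spreer~\cite{HuszarSpreer}. He, Morgan and Thompson~\cite{HMT} attach $2$-handles along prescribed curves by layering and then folding, and show that the width bound survives. We need versions of these operations in higher dimensions, and we prove everything that we use about them.

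\subsection{Outline of paper}

In Section~\ref{sec:background}, we define layering and folding, recall some facts about trisections, and describe the manifolds that we associate to a presentation. Section~\ref{sec:diagrams} constructs trisection diagrams of these manifolds. Section~\ref{sec:algorithm} constructs triangulations, whose pathwidth is bounded in Section~\ref{sec:complexity}. Section~\ref{sec:decision} contains the proofs of Theorems~\ref{thm:genus} and~\ref{thm:width}, and of statements (A) and (B).

\section{Background}\label{sec:background}

All manifolds are compact. Trisected manifolds are smooth and triangulated manifolds are PL; in dimensions up to five we pass freely between these categories. We refer to~\cite{RourkeSanderson} and~\cite{GompfStipsicz} for collars, regular neighbourhoods and handle moves.

\subsection{Triangulations}

A \emph{triangulation} of dimension $d$ consists of finitely many $d$-simplices, with some of their facets affinely identified in pairs. Two facets of one simplex may be paired. The \emph{dual graph} has a node for each $d$-simplex and an arc for each pairing. The \emph{double} $DW$ of a triangulated manifold $W$ is obtained from two copies of $W$ by gluing every unpaired facet to its twin.

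The form of layering that we use is known in mesh generation as tent pitching~\cite{UngorSheffer}. We identify simplices of a simplicial complex with their vertex sets.

\begin{definition}[Layering]\label{def:layering}
Let $K$ be a simplicial complex that triangulates a $q$-manifold. A \emph{schedule} for $K$ is a sequence $\mathbf v=(v_1,\ldots,v_k)$ of vertices in which every vertex of $K$ occurs. Let $h_j(u)$ be the number of occurrences of $u$ among $v_1,\ldots,v_j$, and for each simplex $\sigma$ of $K$ set
\[
\sigma(j)=\{(u,h_j(u)) : u\in\sigma\}.
\]
The $j$th \emph{layer} consists of one $(q+1)$-simplex $\sigma(j-1)\cup\sigma(j)$ for each $q$-simplex $\sigma$ containing $v_j$. We say that this simplex lies \emph{over} $\sigma$. The \emph{layered prism} $\Pi(K;\mathbf v)$ is the simplicial complex formed by all the layers.
\end{definition}

Extend each $h_j$ affinely over the simplices of $K$. Then the $j$th layer triangulates the region between the graphs of $h_{j-1}$ and $h_j$ in $K\times\mathbb R$. Since $h_k>0$, the layered prism is PL homeomorphic to $K\times[0,1]$, with the part over $\sigma$ corresponding to $\sigma\times[0,1]$. Its boundary consists of the \emph{bottom facets} $\sigma(0)$, the \emph{top facets} $\sigma(k)$, and the \emph{side facets} $\rho(j-1)\cup\rho(j)$, where $\rho$ is a $(q-1)$-simplex of $\partial K$ containing $v_j$. If two $(q+1)$-simplices share a facet, then either they belong to the same layer, or they are consecutive among the simplices over some $\sigma$.

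From now on, write $n=d-1$, and let $\Delta$ be the $(d-2)$-simplex with vertices $1,\ldots,n$.

\begin{definition}[Strip]
Let $\mathbf c=(c_1,\ldots,c_\ell)$ be a schedule for $\Delta$. A \emph{strip of type $\mathbf c$} in a triangulated $d$-manifold $W$ is a simplicial embedding $\Pi(\Delta;\mathbf c)\to\partial W$.
\end{definition}

In a simplicial complex, a strip can be specified one step at a time. Begin with a $(d-2)$-simplex $R_0$ whose vertices are labelled $1,\ldots,n$. At step $j$, \emph{adjoin} a vertex $p_j$ that the strip has not used before, such that $R_{j-1}\cup\{p_j\}$ is a boundary facet. Then \emph{drop} the vertex labelled $c_j$ and give its label to $p_j$, to obtain $R_j$.

\begin{definition}[Folding]
Two strips $f,f'$ of the same type form a \emph{folding pair} if they agree on the bottom and the top of $\Pi(\Delta;\mathbf c)$, and their images meet nowhere else. The union of the images is then a copy of $\Delta\times S^1$ in $\partial W$, which we call the \emph{support} of the pair. To \emph{fold} the pair, we glue each facet of the first strip to the corresponding facet of the second, so that $f(y)$ is identified with $f'(y)$ for all $y$.
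\end{definition}

\begin{lemma}\label{lem:fold}
Folding a collection of pairs with disjoint supports has the same effect, up to PL homeomorphism, as attaching a $2$-handle along each support.
\end{lemma}
\begin{proof}
Let $V$ be the union of the supports. On each component $\Delta\times S^1$ of $V$, the fold identifies points under a reflection of the $S^1$ factor. Since $V$ is a codimension-zero submanifold of $\partial W$, the collar theorem gives a PL homeomorphism from $W$ to $W\cup_{V\times\{0\}}(V\times[0,1])$ that sends each $y\in V$ to $(y,1)$. We may therefore perform the fold on $V\times\{1\}$ instead. Identifying one boundary circle of $S^1\times[0,1]$ under a reflection yields a disc. Hence each component of $V\times[0,1]$ becomes a $2$-handle $\Delta\times D^2$, attached along $\Delta\times\partial D^2$.
\end{proof}

\subsection{Trisections}\label{ssec:trisections}

A \emph{$(g;k_1,k_2,k_3)$-trisection} of a closed connected orientable $4$-manifold $X$ is a decomposition $X=X_1\cup X_2\cup X_3$ such that $X_i\cong\natural^{k_i}(S^1\times B^3)$, and the three pairwise intersections are genus-$g$ handlebodies whose common boundary is the surface $\Sigma=X_1\cap X_2\cap X_3$. We do not require the $k_i$ to be equal. A \emph{diagram} $(\Sigma;\alpha,\beta,\gamma)$ records a complete system of meridian curves for each handlebody. As input to an algorithm, it is given by curves on a triangulated surface.

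We use the following standard facts~\cite{GayKirby,MSZ}.
\begin{enumerate}[(T1)]
\item A diagram determines $X$ up to diffeomorphism. The connected sum of diagrams represents the connected sum of manifolds, and $S^4$ has a diagram of genus one.
\item We have $\chi(X)=2+g-k_1-k_2-k_3$.
\item Each map $\pi_1(X_i)\to\pi_1(X)$ is surjective, so $\pi_1(X)$ can be generated by $\min_ik_i$ elements.
\item The numbers $k_i$ are the coranks of the intersection matrices between the three curve systems. The homology and intersection form of $X$ can also be computed from the diagram~\cite{FKSZ}.
\end{enumerate}

\subsection{Thickened presentations}

Let $P=\langle x_1,\ldots,x_m\mid w_1,\ldots,w_r\rangle$, where $m,r\geqslant1$, and let $G_P$ be the group that it presents. Our source of undecidability is the following.

\begin{theorem}[{\cite[Theorem~B]{TwoRel}}]\label{thm:two-relator}
No algorithm decides, given a presentation $P$ with $m=r=2$, whether $G_P$ is trivial.
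\end{theorem}

For $d\geqslant4$, a \emph{$d$-thickening} of $P$ is a manifold obtained from $\natural^m(S^1\times B^{d-1})$ by attaching $r$ $2$-handles, with any framings, along loops that represent the conjugacy classes of $w_1,\ldots,w_r$. We are free to choose whichever thickening is convenient, because of the following classical lemma. Part~(c) is Markov's trick, with the saving of one handle noted by Gordon~\cite{Gordon}.

\begin{lemma}\label{lem:double}
Let $W$ be a $d$-thickening of $P$.
\begin{enumerate}[(a)]
\item The double $DW$ is a closed connected orientable manifold with fundamental group $G_P$.
\item If $m=r$ and $G_P$ is trivial, then $DW$ is homeomorphic to $S^d$. For $d\geqslant5$, it is PL homeomorphic to $S^d$.
\item If $d=4$, $m=r=2$ and $G_P$ is trivial, then $DW\#(S^2\times S^2)$ is diffeomorphic to $S^2\times S^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Turning the handles upside down, we see that $W$ is built from $\partial W$ using handles of index at least $d-2\geqslant2$. So $\partial W$ is connected and $\pi_1(\partial W)\to\pi_1(W)=G_P$ is surjective. Part~(a) now follows from van Kampen's theorem.

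For~(b), put $N=W\times[0,1]$, so that $DW=\partial N$. The manifold $N$ is homotopy equivalent to a simply connected $2$-complex of Euler characteristic one, and is therefore contractible. Its boundary is a simply connected homology sphere. For $d=4$ we apply Freedman's theorem~\cite{Freedman}. For $d\geqslant5$, the $h$-cobordism theorem shows that $N$ is a PL ball.

For~(c), regard $N$ as a $5$-dimensional handlebody with two $1$-handles and two $2$-handles. Choose a loop in $\partial N$ that runs once over the first $1$-handle and avoids the $2$-handles. Homotopic loops in a $4$-manifold are isotopic, so this loop is trivial in $\partial N$. Attaching a $2$-handle along it with a suitable framing therefore gives $N'=N\natural(S^2\times B^3)$.

The new handle cancels the first $1$-handle. The other two $2$-handles run over the remaining $1$-handle with coprime degrees, since $H_1(N')=0$. Using handle slides to carry out the Euclidean algorithm, we can make these degrees $1$ and $0$, and then cancel another pair of handles. Thus $N'$ is a $B^3$-bundle over $S^2$. It is spin because $N$ is contractible, so $N'\cong S^2\times B^3$. Taking boundaries proves~(c).
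\end{proof}

\section{Trisection diagrams}\label{sec:diagrams}

To trisect a handle decomposition, one needs a Heegaard splitting in which the attaching circles of the $2$-handles are cores of one of the handlebodies. A long relator might seem to force a large genus. However, if $t$ is an extra generator, then $tw$ is a primitive element of the free group for every word $w$ in the other generators. This lets us accommodate each relator with one stabilisation, and its dual $2$-handle with one more.

\subsection{The fixed data}

The objects in this subsection depend only on $m$ and $r$.

Let $Y=\#^m(S^1\times S^2)$, and let $Y=A\cup J$ be the Heegaard splitting obtained by stabilising the standard genus-$m$ splitting $r$ times. Let $\alpha^0\subset\partial J$ be a meridian system for $A$. Choose a spine $S$ of $J$ that consists of $m+r$ disjoint circles joined by a tree. We may assume that the circles give a basis $x_1,\ldots,x_m,t_1,\ldots,t_r$ of $\pi_1(J)$, where the $x_j$ map to the standard basis of $\pi_1(Y)$ and the $t_i$ map to the identity. Write $L_i$ for the circle representing $t_i$.

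Sliding one foot of the $t_i$-handle over the $x_j$-handle gives a diffeomorphism $s_{ij}$ of $J$ that sends $t_i$ to $t_ix_j$ and fixes the other basis elements. We call these diffeomorphisms and their inverses \emph{slides}.

For each $i$, choose a small disc $E_i$ that meets $S$ in a single transverse point of $L_i$. Let $\mu_i=\partial E_i$, and let $a_i$ be a radius of $E_i$ joining $\mu_i$ to $L_i$. Let $J^+\subset\operatorname{int}J$ be a thin regular neighbourhood of
\[
S\cup\bigcup_{i=1}^r(a_i\cup\mu_i),
\]
and set $\Sigma=\partial J^+$. The handlebody $J^+$ is a boundary connected sum of $m+2r$ solid tori, and the link $\Lambda=\bigcup_i(L_i\cup\mu_i)$ consists of the cores of $2r$ of them. Frame each $L_i$ arbitrarily, and give $\mu_i$ the zero framing determined by $E_i$. Surgery on the core of a solid torus gives a solid torus, so surgery on $\Lambda$ turns $J^+$ into another handlebody with boundary $\Sigma$. Let $\beta$ and $\gamma$ be meridian systems for $J^+$ and for this second handlebody, respectively.

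The closure $D_i$ of $E_i-J^+$ is a disc. Adding neighbourhoods of the $D_i$ to $J^+$ gives a regular neighbourhood of $S\cup\bigcup_iE_i$, and hence of $S$. The complement of this neighbourhood in $J$ is a collar of $\partial J$. Therefore the closure of $J-J^+$ is obtained from $\partial J\times[0,1]$ by attaching $r$ $1$-handles, with cocores $D_1,\ldots,D_r$. In particular, we can transfer any curve system on $\partial J$ to $\Sigma$, by pushing it across the collar and off the feet of these handles.

\subsection{Building the diagram}

\begin{algorithm}[Diagram-Builder]\label{algm:diagram}
Given a presentation $P$ with $m$ generators and $r$ relators:
\begin{enumerate}
\item Compose one slide for each letter of each relator, to obtain a diffeomorphism $\phi$ of $J$ with $\phi_*(x_j)=x_j$ and $\phi_*(t_i)=t_iw_i$ for all $i$ and $j$.
\item Transfer $\phi^{-1}(\alpha^0)$ from $\partial J$ to $\Sigma$. Let $\alpha$ consist of these curves together with $\partial D_1,\ldots,\partial D_r$.
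\item Return $(\Sigma;\alpha,\beta,\gamma)$.
\end{enumerate}
\end{algorithm}

The only computation involved is applying a word in finitely many fixed surface homeomorphisms, which we may take to be PL, to a fixed system of curves.

\begin{proposition}\label{prop:diagram}
The Diagram-Builder returns a diagram of an $(m+2r;m,m,m)$-trisection of $DW$, for some $4$-thickening $W$ of $P$.
\end{proposition}
\begin{proof}
Regard $Y$ as the boundary of $X_1=\natural^m(S^1\times B^3)$. The framed circle $\phi(L_i)$ represents $t_iw_i$ in $J$, and hence $w_i$ in $Y$. Attaching $2$-handles along these circles therefore gives a thickening $W$ of $P$. The double $DW$ is obtained by attaching further $2$-handles along their zero-framed meridians $\phi(\mu_i)$, followed by $m$ $3$-handles and a $4$-handle~\cite[Example~4.6.3]{GompfStipsicz}.

Put $H_\beta=\phi(J^+)$, and let $H_\alpha$ be the closure of $Y-H_\beta$. Then $H_\alpha$ is the union of $A$, a collar and $r$ $1$-handles. So it is a handlebody of genus $m+2r$, and $\phi(\alpha)$ is a meridian system for it.

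We now use the construction of Gay and Kirby~\cite{GayKirby}. Insert a collar $Y\times[0,1]$ between $X_1$ and the $2$-handles. Let $X_2$ be the union of $H_\beta\times[0,1]$ with all $2r$ $2$-handles. These are attached along cores of distinct solid torus summands of $H_\beta$, so each cancels a $1$-handle, and $X_2\cong\natural^m(S^1\times B^3)$. Let $X_3$ be the union of $H_\alpha\times[0,1]$ with the $3$- and $4$-handles. The product is attached along $H_\alpha\times\{1\}$ and does not affect the diffeomorphism type, so $X_3\cong\natural^m(S^1\times B^3)$ as well.

We have $X_1\cap X_3=H_\alpha$ and $X_1\cap X_2=H_\beta$. The intersection $X_2\cap X_3$ is the result of surgery on $\phi(\Lambda)\subset H_\beta$, together with a collar. Hence we have a trisection whose diagram is the image of $(\Sigma;\alpha,\beta,\gamma)$ under $\phi$.
\end{proof}

\begin{remark}
By (T2) and (T3), this trisection has minimal genus whenever $G_P$ cannot be generated by fewer than $m$ elements. For $m=r=1$ the genus is three, as for Meier's trisections of spun lens spaces~\cite{Meier}.
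\end{remark}

\section{The triangulation algorithm}\label{sec:algorithm}

Throughout this section, fix $m\geqslant1$ and $d\geqslant4$, and recall that $n=d-1\geqslant3$.

\subsection{Overview}

We build a layered prism over a fixed $n$-dimensional handlebody $K$, which we call the \emph{cross-section}. For each relator, one strip climbs the side of the prism while its projection to $K$ spells the relator. A second strip climbs over a protruding part of $K$, where the first strip never goes. Because the second strip has its own vertices, we can layer at those vertices in whatever order makes the two types agree.

Two subroutines carry this out. The \emph{Letter-Tracer} steers the first strip once around a generator, and the \emph{Relator-Layerer} assembles the letters into a folding pair.

\subsection{The cross-section}

Let $C$ be the simplicial complex with vertex set $\mathbb Z/2d$, whose $n$-simplices are the $2d$ sets $\{i,i+1,\ldots,i+n\}$. Cyclic complexes of this kind were studied by K\"uhnel~\cite{Kuhnel}. Since $2d>2n$, any two of these sets that intersect do so in a single interval. So $C$ is the quotient, by a shift of $2d$ steps, of the infinite layered prism over $\Delta$ with periodic schedule $1,\ldots,n,1,\ldots,n,\ldots$. It is therefore a $\Delta$-bundle over the circle. The monodromy is an even power of a cyclic permutation of the vertices of $\Delta$, so $C\cong S^1\times B^{n-1}$. The sets
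\[
\{0,\ldots,n\}-\{1\}\qquad\text{and}\qquad\{n+1,\ldots,2n+1\}-\{n+2\}
\]
are disjoint facets in $\partial C$. Use them to glue $m$ copies of $C$ in a chain, and call the result $K_0\cong\natural^m(S^1\times B^{n-1})$.

The \emph{tail} is the $n$-ball $T$ with vertices $z_1,\ldots,z_{2n+1}$ and simplices
\[
\sigma_i=\{z_i,\ldots,z_{i+n}\},\qquad 1\leqslant i\leqslant n+1.
\]
Let $K$ be obtained by gluing the facet $\sigma_1-\{z_2\}$ to the unused facet at one end of the chain $K_0$. Then $K$ is a simplicial complex with $(2m+1)d$ simplices of dimension $n$, and it is PL homeomorphic to $K_0$. Identify $\pi_1(K)$, based in the tail, with the free group on $x_1,\ldots,x_m$.

We single out two facets of $\partial K$:
\[
\rho_0=\{z_1,\ldots,z_n\},\qquad \tau=\{z_{n+2},\ldots,z_{2n+1}\}.
\]
The \emph{standard label} of $z_i$ is the element of $\{1,\ldots,n\}$ congruent to $i$ modulo $n$. Each of $\rho_0$ and $\tau$ carries every label exactly once.

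Call a facet of $\partial K$ \emph{admissible} if it is disjoint from $\tau$. The subcomplex $K_1=K_0\cup\sigma_1$ is disjoint from $\tau$, and the admissible facets are exactly the facets of $\partial K_1$ other than $\sigma_1\cap\sigma_2$.

\subsection{Letter-Tracer}

A \emph{state} is a pair $(\rho,\lambda)$, where $\rho$ is an admissible facet and $\lambda\colon\rho\to\{1,\ldots,n\}$ is a bijection. The \emph{home state} is $\rho_0$ with its standard labels. Suppose that we have scheduled $j$ layers, and that a partly built strip currently ends at $\rho(j)$, labelled by $\lambda$. Layers at vertices outside $\rho$ do not change this situation. We extend the strip using two kinds of \emph{move}.

\begin{description}
\item[Waiting at $u$.] For $u\in\rho$, append $u$ to the schedule. Adjoin the new copy of $u$ to the strip, and drop the old copy. The strip gains the side facet over $\rho$, and the state is unchanged. The \emph{type} of this move is $(\lambda(u))$.

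\item[Crossing at $e$ with pivot $u$.] Let $e,u\in\rho$ be distinct. Let $\rho'=(\rho-\{e\})\cup\{e'\}$ be the other facet of $\partial K$ that contains $\rho-\{e\}$, and assume that $\rho'$ is admissible. Append $e'$ and then $u$ to the schedule. The strip takes two steps:
\begin{itemize}
\item adjoin the new copy of $u$, and drop the current copy of $e$;
\item adjoin the new copy of $e'$, and drop the old copy of $u$.
\end{itemize}
The two facets gained are the side facets over $\rho$ and $\rho'$ in the layer at $u$. The new state is $(\rho',\lambda')$, where $\lambda'(u)=\lambda(e)$, $\lambda'(e')=\lambda(u)$, and the other labels are unchanged. The type of this move is $(\lambda(e),\lambda(u))$.
\end{description}

Every vertex adjoined in a move is created by the layers of that move, so the strip never reuses a vertex. This is the only purpose of the layer at $e'$.

A sequence of crossings determines a path through adjacent facets of $\partial K$. To close up a folding pair, we need the labels to return home along with the facet.

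\begin{algorithm}[Letter-Tracer]\label{algm:letter}
Given a letter $x\in\{x_1^{\pm1},\ldots,x_m^{\pm1}\}$:
\begin{enumerate}
\item Choose a closed path of admissible facets, based at $\rho_0$, that represents $x$. Starting from the home state, follow it using crossings with arbitrary pivots.
\item Restore the standard labels by repeatedly crossing from $\rho_0$ to an adjacent facet and straight back.
\end{enumerate}
\end{algorithm}

\begin{proposition}\label{prop:letter}
Both steps of the Letter-Tracer can be carried out. Hence each letter is represented by a sequence of crossings that begins and ends at the home state.
\end{proposition}
\begin{proof}
The closed manifold $\partial K_1$ is connected and has dimension at least two, and its fundamental group surjects onto that of $K$. Any loop in $\partial K_1$ can be pushed off the facet $\sigma_1\cap\sigma_2$, and then off all faces of codimension two. This gives the path required in Step~1.

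Orient $\partial K$, and call a state \emph{positive} if its labelling induces this orientation on its facet. Choose the orientation so that the home state is positive. In a crossing, $\lambda'$ is obtained by first giving $e'$ the label of $e$, and then exchanging the labels of $e'$ and $u$. Each of these operations reverses the sign. So every state that we reach is positive, and after Step~1 the labels on $\rho_0$ differ from the standard ones by an even permutation.

Now take any three vertices of $\rho_0$, and name them $e,u,u'$ with $e\neq z_1$. The facet of $\partial K_1$ adjacent to $\rho_0$ along $\rho_0-\{e\}$ contains $z_1$, so it is admissible. Cross at $e$ with pivot $u$, and cross back with pivot $u'$. The vertices $u,u',e$ then carry the labels that previously belonged to $e,u,u'$, respectively. These $3$-cycles generate the alternating group, and performing them does not change the homotopy class of the path.
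\end{proof}

We run the Letter-Tracer once for each of the $2m$ letters, and store the results.

\subsection{Relator-Layerer}

\begin{algorithm}[Relator-Layerer]\label{algm:relator}
Given a word $w$, build a schedule $\mathbf v$ for $K$ as follows:
\begin{enumerate}
\item\label{step:open} \emph{Open.} Begin with $z_1,z_2,\ldots,z_n,z_{n+1},z_1$.
\item\label{step:trace} \emph{Trace.} Starting from the home state, wait at each of $z_1,\ldots,z_n$, and then perform the stored crossings for the successive letters of $w$. After each move, append the one or two vertices of $\tau$ whose standard labels spell the type of that move.
\item\label{step:complete} \emph{Complete.} Append each vertex of $K$ outside $\rho_0\cup\tau$ once.
\item\label{step:close} \emph{Close.} Append $z_1,z_{n+1},z_n,\ldots,z_2,z_1$.
\end{enumerate}
Return $\Pi(K;\mathbf v)$.
\end{algorithm}

Every vertex of $K$ does occur in $\mathbf v$. For the vertices of $\tau$, this is ensured by the waiting moves in Step~\ref{step:trace}.

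\begin{proposition}\label{prop:relator}
The prism returned by the Relator-Layerer contains a folding pair whose support represents the conjugacy class of $w$. The pair uses no top or bottom facet over $K_0$.
\end{proposition}
\begin{proof}
Let $k$ be the length of $\mathbf v$, and let $\mathbf b$ be the concatenation of the types of the moves in Step~\ref{step:trace}. We describe two strips from $\rho_0(0)$ to $\rho_0(k)$. Both have the standard labels at both ends, and both have type
\[
(1,2,\ldots,n,1),\quad\mathbf b,\quad(1,n,\ldots,2,1).
\]

The \emph{word strip} follows the moves of Step~\ref{step:trace}. In Steps~\ref{step:open} and~\ref{step:close}, it treats each scheduled vertex of $\rho_0$ as a waiting move. All remaining layers are at vertices outside its current facet. By Proposition~\ref{prop:letter}, it is in the home state after Step~\ref{step:trace}, so it has the stated type and ends.

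The \emph{return strip} has three parts.
\begin{itemize}
\item It first runs through the bottom facets $\sigma_1(0),\ldots,\sigma_{n+1}(0)$. At $\sigma_i(0)$ it adjoins $z_{i+n}$ and drops $z_i$, so it arrives at $\tau(0)$.
\item It then runs through all the side facets over $\tau$. The vertices of $\tau$ are scheduled only in Step~\ref{step:trace}, in the order $\mathbf b$, so it arrives at $\tau(k)$.
\item Finally, it runs through the top facets $\sigma_{n+1}(k),\ldots,\sigma_1(k)$. At $\sigma_i(k)$ it adjoins $z_i$ and drops $z_{i+n}$, so it arrives at $\rho_0(k)$.
\end{itemize}
No vertex is used twice, since the top and bottom copies of each vertex are distinct. Every step preserves the standard labels, so this strip also has the stated type and ends.

We next check that the strips meet only at their ends. The vertices of the word strip all lie over $K_1$, and those outside $\rho_0(0)$ have positive height. The only vertices of the return strip over $K_1$ are the top and bottom copies of $z_1,\ldots,z_{n+1}$. The bottom copy of $z_{n+1}$ has height zero, so it is not in the word strip. The top copy of $z_{n+1}$ is created in Step~\ref{step:close}, during which the word strip only adjoins vertices over $\rho_0$. Thus the common vertices are exactly those of $\rho_0(0)\cup\rho_0(k)$. In each strip, the vertices of $\rho_0(0)$ are dropped in the first $n$ steps, and those of $\rho_0(k)$ are adjoined in the last $n$ steps. There are more than $2n$ steps, so no simplex of either strip has vertices at both ends. The intersection is therefore the disjoint union of the two end simplices, and we have a folding pair.

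Under projection to $K$, the word strip follows a path representing $w$, while the return strip stays inside the ball $T$. Hence the support represents $w$. The only top and bottom facets used lie over $T$.
\end{proof}

\subsection{Full algorithm}

\begin{algorithm}[Triangulation algorithm]\label{algm:main}
Given a presentation $P=\langle x_1,\ldots,x_m\mid w_1,\ldots,w_r\rangle$:
\begin{enumerate}[(1)]
\item \emph{Layer.} Run the Relator-Layerer on each $w_i$, to obtain prisms $\Pi_1,\ldots,\Pi_r$.
\item \emph{Stack.} For each $i<r$, take a layered prism over $K_0$ whose schedule lists each vertex once. Glue its bottom to the top copy of $K_0$ in $\Pi_i$, and its top to the bottom copy of $K_0$ in $\Pi_{i+1}$.
\item \emph{Fold.} Fold the pair in each $\Pi_i$, and call the result $W$.
\item \emph{Double.} Return $DW$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:main-alg}
Algorithm~\ref{algm:main} returns a triangulation of the double of a $d$-thickening of $P$. For fixed $d$ and $m$, it has $O(r+|w_1|+\cdots+|w_r|)$ simplices.
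\end{theorem}
\begin{proof}
After stacking, we have a triangulation of
\[
\bigl(K_0\times[0,2r-1]\bigr)\ \cup\ \bigcup_{i=1}^r\bigl(T\times[2i-2,2i-1]\bigr).
\]
Here $r$ $d$-balls are attached to $K_0\times[0,2r-1]$ along disjoint $(d-1)$-balls, so this manifold is $\natural^m(S^1\times B^{d-1})$. By Proposition~\ref{prop:relator}, the folding pairs remain in its boundary and represent $w_1,\ldots,w_r$. Their supports are disjoint because the $\Pi_i$ are disjoint. Lemma~\ref{lem:fold} now shows that $W$ is a thickening of $P$.

Each letter contributes a bounded number of layers, as does each relator, and each layer has at most $(2m+1)d$ simplices. This gives the bound on size.
\end{proof}

\section{Triangulation complexity}\label{sec:complexity}

\begin{definition}[Pathwidth]
A \emph{path decomposition} of a graph is a sequence of sets of nodes, called \emph{bags}, such that the bags containing any given node form a non-empty interval, and the ends of every arc lie in a common bag. Its \emph{width} is one less than the size of its largest bag. The \emph{pathwidth} of a triangulation is the least width of a path decomposition of its dual graph.
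\end{definition}

Treewidth is defined in the same way with the bags arranged in a tree, so it never exceeds pathwidth.

\begin{theorem}[Generators bound pathwidth]\label{thm:pathwidth}
The output of Algorithm~\ref{algm:main} has pathwidth at most $(4m+2)d$.
\end{theorem}
\begin{proof}
Partition the $d$-simplices of $W$ into $(2m+1)d$ \emph{columns}, according to the $n$-simplex of $K$ over which they lie. List them layer by layer from the bottom of the stack to the top. Within each layer, list the simplex over $\sigma_{n+1}$ first, if there is one. Say that a simplex is \emph{active at} $s$ if it is the last member of its column to be listed strictly before $s$.

We claim that whenever $s$ is glued to an earlier simplex $s'$, the simplex $s'$ is active at $s$. This holds if $s'$ and $s$ are consecutive in a column. It also holds if they lie in the same layer, since a layer contains at most one simplex from each column. These two cases cover all gluings made before folding. The folds fall into three cases, according to the step of the Relator-Layerer that creates the facet of the word strip.

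\paragraph*{Case 1: Step~\ref{step:open}.}
The first simplex over $\sigma_i$ belongs to the first layer at $z_i$. For $i\leqslant n$, the bottom facet $\sigma_i(0)$ is glued to a side facet in that same layer. The facet $\sigma_{n+1}(0)$ is glued to a side facet in the next layer, which is at $z_1$. That layer adds nothing over $\sigma_{n+1}$, so the claim holds.

\paragraph*{Case 2: Step~\ref{step:trace}.}
The facets gained by the word strip in a move belong to the last layer of that move, and to simplices over $K_1$. Their partners belong to the next one or two layers. These are at vertices of $\tau$ and add nothing over $K_1$, so the claim holds.

\paragraph*{Case 3: Step~\ref{step:close}.}
The last simplex over $\sigma_i$ belongs to the last layer at $z_i$. For $i\leqslant n$, its top facet is glued to a side facet in the same layer. For $i=n+1$, its top facet is glued to a side facet in the preceding layer. The simplex over $\sigma_{n+1}$ is listed first in its layer, so the claim holds here too.

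\medskip
Now consider $DW$, which has $(4m+2)d$ columns. List each simplex of the second copy of $W$ immediately after its twin. The claim still holds within each copy, and it clearly holds for gluings between twins.

For each simplex $s$ of $DW$, form a bag consisting of $s$ and all simplices active at $s$. By the claim, the ends of every arc share a bag. A simplex appears in an interval of bags, running from its own to that of its successor in its column, or to the end of the list. Each bag has at most $(4m+2)d+1$ elements.
\end{proof}

\begin{remark}
Two barycentric subdivisions turn the output into a simplicial complex. They replace each node of the dual graph by $((d+1)!)^2$ nodes, so the pathwidth remains bounded in terms of $d$ and $m$.
\end{remark}

\section{Decision problems}\label{sec:decision}

\subsection{Bounded genus}

\begin{theorem}\label{thm:threshold}
Let $M$ be a closed simply connected smooth $4$-manifold that has a trisection of genus $b=b_2(M)$, and fix $g\geqslant0$. There is an algorithm that decides whether a diagram of genus $g$ represents a manifold homeomorphic to $M$ if and only if $g\leqslant b+5$.
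\end{theorem}
\begin{proof}
Suppose that $g\leqslant b+5$, and let $X$ be the input manifold. Compute the $k_i$, and reject unless $\chi(X)=b+2$. By (T2) we then have $k_1+k_2+k_3=g-b\leqslant5$, so some $k_i$ is at most one. By (T3), $\pi_1(X)$ is cyclic, and hence equal to $H_1(X)$. Reject unless this group vanishes. By the theorems of Freedman~\cite{Freedman} and Donaldson~\cite{Donaldson}, two closed simply connected smooth $4$-manifolds are homeomorphic exactly when their intersection forms have the same rank, the same parity, and the same signature up to sign. We can test this using (T4).

Suppose instead that $g\geqslant b+6$, and let $P$ be a presentation with $m=r=2$. By Proposition~\ref{prop:diagram}, we can compute a genus-six diagram of the double $DW$ of a thickening of $P$. Take its connected sum with a fixed genus-$b$ diagram of $M$ and with $g-b-6$ genus-one diagrams of $S^4$. This gives a genus-$g$ diagram of $M\#DW$. By Lemma~\ref{lem:double}, this manifold has fundamental group $G_P$, and is homeomorphic to $M$ if and only if $G_P$ is trivial. An algorithm would therefore contradict Theorem~\ref{thm:two-relator}.
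\end{proof}

The hypothesis on $M$ holds for $\mathbb{CP}^2$ and $S^2\times S^2$~\cite{GayKirby} and for the $K3$ surface~\cite{SpreerTillmann}. It is preserved by connected sums and by reversing orientation, so statement~(A) follows.

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
The statement about $S^4$ is the case $b=0$ of Theorem~\ref{thm:threshold}. The same reduction shows that simple connectivity is undecidable for $g\geqslant6$. Now let $g\leqslant5$. If $\chi(X)<2$, then $X$ is not simply connected. Otherwise $k_1+k_2+k_3\leqslant g\leqslant5$, so $\pi_1(X)$ is cyclic and it suffices to compute $H_1(X)$.
\end{proof}

\begin{corollary}\label{cor:smooth}
For trisection diagrams of genus eight, no algorithm decides whether the manifold is diffeomorphic to $S^2\times S^2$, and no algorithm decides whether it has a trisection of smaller genus.
\end{corollary}
\begin{proof}
Let $P$ be a presentation with $m=r=2$. Since the abelianisation of $G_P$ is computable, triviality remains undecidable when $G_P$ is assumed to be perfect. As above, we can compute a genus-eight diagram of $X=DW\#(S^2\times S^2)$, and $\chi(X)=4$. If $G_P$ is trivial, then $X$ is diffeomorphic to $S^2\times S^2$ by Lemma~\ref{lem:double}(c), and so has a trisection of genus two. Otherwise $G_P$ is not cyclic. By (T3), every trisection of $X$ then has all $k_i\geqslant2$, and by (T2) its genus is at least eight.
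\end{proof}

\subsection{Bounded width}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Apply Algorithm~\ref{algm:main} to a presentation $P$ with $m=r=2$. By Theorem~\ref{thm:pathwidth}, the output has pathwidth at most $10d$. By Theorem~\ref{thm:main-alg} and Lemma~\ref{lem:double}, it is homeomorphic to $S^d$ if and only if $G_P$ is trivial, and for $d\geqslant5$ the same is true of PL homeomorphism. The result follows from Theorem~\ref{thm:two-relator}.
\end{proof}

\begin{corollary}
For every closed connected PL manifold $M$ of dimension at least four, there is a constant $c$ such that $M$ cannot be recognised up to homeomorphism among triangulations of pathwidth at most $c$. For $M=S^2\times S^2$, this also holds up to PL homeomorphism.
\end{corollary}
\begin{proof}
Fix a simplicial triangulation of $M$ and remove one open top-dimensional simplex. Substitute the result for one simplex of the triangulation in the previous proof. This gives $M\#DW$, and raises the pathwidth by at most a constant. If $G_P$ is trivial, apply Lemma~\ref{lem:double}(b) or~(c). If not, then $\pi_1(M)*G_P$ has larger rank than $\pi_1(M)$, by Grushko's theorem.
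\end{proof}

\begin{remark}
Proposition~\ref{prop:diagram} and Theorems~\ref{thm:main-alg} and~\ref{thm:pathwidth} do not depend on~\cite{TwoRel}. It was already known that triviality is undecidable for presentations with two generators and fourteen relators; see the account in~\cite{Tancer}. From this alone, our constructions show that simple connectivity is undecidable at pathwidth $10d$ and in trisection genus $30$. Theorem~\ref{thm:two-relator} is what allows us to take the sphere as the target and to reach the sharp genus.
\end{remark}

We have not tried to optimise the constant $10d$, and we do not know the smallest treewidth at which sphere recognition becomes undecidable. Our arguments also leave open the homeomorphism problem for arbitrary pairs of diagrams of genus at most five, and the recognition of $S^4$ up to diffeomorphism.

\end{document}
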